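\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ll}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\by}{\bar y}
\newcommand{\bh}{\bar h}
\DeclareMathOperator{\Div}{div}

\title[Long-time behavior of the optimal cost for Navier--Stokes]{Long-time behavior of the optimal cost for the controlled three-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U(T,y_0)$ be the optimal cost of controlling a viscous incompressible fluid over a horizon $T$, in a bounded domain of dimension two or three with no-slip walls, by a force acting in an arbitrarily small region. The optimization runs over Leray--Hopf solutions. For every viscosity, external force, target and initial velocity $y_0$ of finite energy, we show that $U(T,y_0)-\lambda(y_0)T$ converges as $T\to+\infty$. Here $\lambda(y_0)$ is the infimum of the mean costs of the time-periodic flows reachable from $y_0$. No smallness, turnpike property, uniqueness or global regularity is assumed. As an application, receding horizon control with horizon $T$ achieves the optimal average cost up to $O(T^{-1/2})$.
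\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a bounded connected open set with smooth boundary, and fix $\nu>0$ and $f\in L^2(\Omega)^d$. A control $h$, which may be confined to a small part of $\Omega$, acts on the system
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\partial_ty-\nu\Delta y+y\cdot\nabla y+\nabla q=f+h,\quad \Div y=0,&\text{in }(0,T)\times\Omega,\\
y=0\ \text{ on }(0,T)\times\partial\Omega,\qquad y(0)=y_0.
\end{cases}
\end{equation}
Given a running cost $\ell$, a terminal cost $g$ and a Hilbert space $\K$ of forces, the value function is
\begin{equation}\label{value}
U(T,y_0):=\inf\left\{\int_0^T\Big(\ell(y(t))+\frac12\|h(t)\|_\K^2\Big)dt+g(y(T))\right\}.
\end{equation}
The infimum is over all $h\in L^2(0,T;\K)$ and all Leray--Hopf solutions $y$ of \eqref{NS}. Typical running costs are the tracking error $\int_\Omega|y-y_d|^2$ and the dissipation $\nu\int_\Omega|\nabla y|^2$. We determine the first two terms of $U(T,y_0)$ as $T\to+\infty$.

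\subsection{Optimal control of the Navier--Stokes equations}
Minimizing over pairs $(y,h)$ is the usual way of posing control problems for equations that are not known to be well posed; see \cite{Fu}. Formally, $U$ solves the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{HJB}\tag{HJB}
\partial_TU+\mathcal H(y,DU)=0,\qquad
\mathcal H(y,\phi):=\langle-\nu\Delta y+y\cdot\nabla y-f,\phi\rangle+\frac12\|\phi\|_{\K'}^2-\ell(y),
\end{equation}
with $U(0,\cdot)=g$. An expansion
\begin{equation}\label{exp}
U(T,y_0)=\lambda T+W(y_0)+o(1)
\end{equation}
corresponds to a solution of the ergodic problem $\lambda+\mathcal H(y,DW)=0$. The number $\lambda$ is the best mean cost that can be sustained, and $W$ is the cost of the transients. We use \eqref{HJB} only as a guide and work with \eqref{value} throughout.

\subsection{Long-time behavior in finite dimensions}
For coercive Hamiltonians on a compact manifold, \eqref{exp} was proved by Namah--Roquejoffre \cite{NR}, Fathi \cite{Fa}, Barles--Souganidis \cite{BS} and Davini--Siconolfi \cite{DS}, under strict convexity or related conditions. The mechanism behind \cite{Fa,DS} is that a long minimizing curve can be run slightly faster or slower at almost no cost. In \cite{BS} it takes the form of an asymptotic monotonicity in time. Coercivity means that the control acts in every direction.

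For partially actuated systems, \eqref{exp} has been derived from the turnpike property, which says that optimal trajectories stay near an optimal steady state. Esteve--Kouhkouh--Pighin--Zuazua \cite{EKPZ} treated linear-quadratic problems, and Askovic--Tr\'elat--Zidani \cite{ATZ1} treated nonlinear problems that are dissipative in the sense of control theory. The concluding section of \cite{EKPZ} lists as open the extensions to nonlinear dynamics beyond small targets and to partial differential equations.

\subsection{The problem in infinite dimensions and our results}
In infinite dimensions, \eqref{exp} is known for linear-quadratic problems \cite{ATZ2} and for certain stochastic problems \cite{HMR}. For nonlinear deterministic equations, turnpike theorems were obtained under smallness conditions by Porretta--Zuazua \cite{PZ} for semilinear heat equations and by Zamorano \cite{Za} for the two-dimensional Navier--Stokes equations. For large targets, Pighin \cite{Pi} proved convergence of the averaged cost for semilinear heat equations controlled on the whole domain, and raised the question of localized controls. See \cite{TZZ} for the viscous Burgers equation and \cite{GZ,TZ} for surveys.

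These approaches do not reach \eqref{NS} with large data. There is no reason for the best regime to be steady, and the Hamiltonian is not coercive. When $d=3$, moreover, we can rely neither on uniqueness nor on continuous dependence, so a small change of the state cannot be followed along a weak solution.

We prove \eqref{exp} for all data of finite energy in dimensions two and three, with controls measured in a norm somewhat stronger than $L^2$ (Theorem~\ref{main}). The constant $\lambda$ may a priori depend on $y_0$, but it takes only finitely many values. If \eqref{NS} is approximately controllable, as the recent preprints \cite{HLZ,LLWZ} show for a large class of forces $f$, then $\lambda$ is a single number and the convergence is uniform on bounded sets (Theorem~\ref{main2}). We know of no earlier result of this kind for large data, even when $d=2$.

The proof modifies a weak solution only inside its intervals of regularity, and returns to it \emph{exactly} before each such interval ends. The singular parts of the flow are translated in time and otherwise left unchanged. The exact returns come from the Carleman estimate of Fern\'andez-Cara--Guerrero--Imanuvilov--Puel \cite{FGIP}. Intervals of regularity have been used in a similar way to reach a weak trajectory in \cite{CMS,HLZ,LLWZ}. Here we need them on a positive proportion of all times, with uniform constants and with an expansion of the cost.

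\subsection{Organization of the paper}
Section~\ref{sec2} contains the assumptions, the main results and a plan of the proof. Section~\ref{sec3} defines the admissible solutions and states three local lemmas. Section~\ref{sec4} applies the results to receding horizon control. The main theorems are proved in Section~\ref{sec5}, and the local lemmas in Appendix~\ref{app}.

\subsection{Notation}
$H$ and $V$ are the closures of the solenoidal fields of $C_c^\infty(\Omega)^d$ in $L^2$ and $H^1$. Their norms are $|z|=\|z\|_{L^2}$ and $\|z\|=\|\nabla z\|_{L^2}$. We write $\Pi$ for the Leray projection and $A=-\Pi\Delta$ for the Stokes operator, with $D(A)=V\cap H^2(\Omega)^d$. For a compact interval $I$, the space $Y(I)=H^1(I;H)\cap L^2(I;D(A))$ carries the norm
\[
\|z\|_{Y}=\sup_{t\in I}\|z(t)\|+\|Az\|_{L^2(I;H)}+\|\partial_tz\|_{L^2(I;H)}.
\]
A solution is \emph{strong} on $I$ if it belongs to $Y(I)$. All constants may depend on $\Omega,\nu,f,\K,\ell,g$.

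\section{Assumptions and main results}\label{sec2}

\subsection{Assumptions}\leavevmode

\noindent\textbf{(A1).} $\K$ is a Hilbert space, and there are a ball $B\Subset\Omega$ and an exponent $p>d$ such that
\[
H_0^1(B)^d\hookrightarrow\K\hookrightarrow L^p(\Omega)^d .
\]

\noindent\textbf{(A2).} $\ell\colon V\to[0,+\infty)$ is $C^1$, its derivative $\ell'\colon V\to V'$ is Lipschitz, and $\ell(z)\ge c|z|^2-C$ for some $c,C>0$. The function $g\colon H\to[0,+\infty)$ is bounded on bounded sets.

\begin{remark}[On the assumptions]
(i) One can take $\K=H_0^1(\omega)^d$ for any nonempty open $\omega\subset\Omega$. If $\omega$ is smooth, one can also take $H^s(\omega)^d$, extended by zero, with $d/2-1<s\le1$. The choice $L^2(\omega)^d$ is \emph{not} covered. We need $p>d$ to bound the flow in $L^\infty$ on its intervals of regularity, as required in \cite{FGIP}.

(ii) Assumption (A2) holds for $\ell(z)=a|z-y_d|^2+b\|z\|^2$ with any $y_d\in L^2(\Omega)^d$ and any $a,b\ge0$ with $a+b>0$. The terminal cost need not be continuous.
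\end{remark}

\subsection{Main results}
A \emph{process} is a control together with a corresponding Leray--Hopf solution (Definition~\ref{process}). We denote it by $y$ and write
\[
J(s,t):=\int_s^t\Big(\ell(y)+\frac12\|h\|_\K^2\Big)\,dt'
\]
for its cost on $[s,t]$. A state $z$ is \emph{reachable} from $y_0$ if $z=y_0$ or some process goes from $y_0$ to $z$. A \emph{cycle} is a process on an interval $[0,\theta]$, $\theta>0$, with $y(\theta)=y(0)$. We set
\begin{equation}\label{lambda}
\lambda(y_0):=\inf\Big\{\frac{J(0,\theta)}{\theta}:\ y\text{ is a cycle on }[0,\theta]\text{ and }y(0)\text{ is reachable from }y_0\Big\},
\end{equation}
with $\inf\emptyset=+\infty$.

\begin{theorem}\label{main}
Assume (A1)--(A2). Then $\lambda$ is finite on $H$ and takes finitely many values. For every $y_0\in H$ the following hold.
\begin{enumerate}
\item[(i)] The limit
\[
W(y_0):=\lim_{T\to+\infty}\big(U(T,y_0)-\lambda(y_0)T\big)
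\]
exists in $\R$.
\item[(ii)] For large $T$ the map $T\mapsto U(T,y_0)$ is Lipschitz, and $|\partial_TU(T,y_0)-\lambda(y_0)|\le C(y_0)\,T^{-1/2}$ almost everywhere.
\item[(iii)] $W$ solves the ergodic problem in the sense of dynamic programming: for every $t>0$,
\[
W(y_0)=\inf\big\{J(0,b)-\lambda(y_0)b+W(y(b))\big\},
\]
where the infimum is over $b\in[t,t+1]$ and processes on $[0,b]$ from $y_0$ with $\lambda(y(b))=\lambda(y_0)$.
\end{enumerate}
\end{theorem}

The second result assumes approximate controllability:

\smallskip
\noindent\textbf{(C).} For every $y_0\in H$, the states reachable from $y_0$ are dense in $H$.

\begin{theorem}\label{main2}
Assume (A1)--(A2) and (C). Then $\lambda$ is constant, and for every $\rho>0$
\[
\lim_{T\to+\infty}\ \sup_{|y_0|\le\rho}\big|U(T,y_0)-\lambda T-W(y_0)\big|=0 .
\]
\end{theorem}

\begin{remark}
For $f=0$, property (C) is a conjecture of J.-L.~Lions. It is established, with smooth forces supported in any given ball, by Huang--Liu--Zhuo \cite[Corollary 6]{HLZ} and by Liao--L\"u--Wang--Zhang \cite[Theorem 1.4]{LLWZ}. The first result allows a smooth solenoidal background flow. Taking a stationary solution as the background gives (C) for every $f\in C^\infty(\overline\Omega)^d$. None of our proofs uses these preprints.
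\end{remark}

\subsection{Outline of the proof}
The argument rests on three propositions, proved in Section~\ref{sec5}.

\begin{proposition}[Lower bound]\label{lower}
There are constants $\bl,C_1\ge0$ such that $\lambda\le\bl$ on $H$, and every process on $[0,T]$ satisfies
\[
J(s,t)\ge\lambda(y(0))\,(t-s)-C_1\qquad\text{for all }0\le s\le t\le T .
\]
\end{proposition}

If $z$ is reachable from $y_0$, then $\lambda(z)\ge\lambda(y_0)$ by \eqref{lambda}. Hence, for $\mu\in[0,\bl]$, no process leaves the set $H_\mu:=\{z\in H:\lambda(z)\ge\mu\}$. Once $\mu$ is fixed, we write
\[
S(s,t):=J(s,t)-\mu(t-s),\qquad E(y):=S(0,T)+g(y(T)),\qquad w(T,z):=U(T,z)-\mu T,
\]
where $[0,T]$ is the interval on which $y$ is defined. Thus $w(T,z)$ is the infimum of $E$ over the processes from $z$ on $[0,T]$. For processes starting in $H_\mu$, Proposition~\ref{lower} gives
\begin{equation}\label{windows}
S(s,t)\ge-C_1,\qquad\text{and}\qquad S(0,T)\le K\ \Longrightarrow\ J(t,t+1)\le K+2C_1+\bl\ \text{ for all }t\le T-1 .
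\end{equation}

The next statement says that every long and efficient process visits states from which all horizons are cheap. Restart times, which have full measure, are defined in Section~\ref{sec3}.

\begin{proposition}[Entrance]\label{entrance}
There is a constant $C_2$ such that, for each $\mu\in[0,\bl]$, there are $\e,T_0>0$ with the following property. If a process on $[0,T]$, $T\ge T_0$, starts in $H_\mu$ and satisfies $S(0,T)\le\e T$, then there is $t\in[0,T-1]$ such that
\[
w(s,y(t'))\le C_2\qquad\text{for all }s\ge1\text{ and all restart times }t'\in[t,t+\tfrac12].
\]
\end{proposition}

The last one plays the role of the asymptotic monotonicity in \cite{BS}.

\begin{proposition}[Change of horizon]\label{stretch}
For every $K\ge0$ there are $T_K,C_K>0$ with the following property. Let $y$ be a process on $[0,T]$, $T\ge T_K$, that starts in $H_\mu$ and has $E(y)\le K$. If $|\sigma|\le\sqrt T$, there is a process $y^\sigma$ on $[0,T+\sigma]$ that coincides with $y$ on $[0,1]$ and satisfies
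\[
E(y^\sigma)\le E(y)+C_K|\sigma|/\sqrt T .
\]
\end{proposition}

The proof of Theorem~\ref{main} then goes as follows.
\begin{enumerate}
\item[Step 1.] Propositions~\ref{lower} and \ref{entrance}, with $\mu=\lambda(y_0)$, show that $w(\cdot,y_0)$ is bounded.
\item[Step 2.] Proposition~\ref{stretch} shows that it varies slowly. This alone does not exclude slow oscillations.
\item[Step 3.] Choose horizons $T_n$ along which $w(\cdot,y_0)$ tends to its lower limit. A nearly optimal flow for a very large horizon $T_m$ passes through a fixed compact subset of $V$ in every unit of time. Near any time $s$ we cut off its tail and attach a tail of length about $T_n$ that is almost as cheap. This bounds $w(T_n+s,y_0)$ by the lower limit plus an error that is small uniformly in $s$.
\end{enumerate}

\section{Weak solutions}\label{sec3}

\subsection{Definitions}

\begin{definition}\label{process}
A \emph{process} on $[0,T]$ is a pair $(y,h)$ with $h\in L^2(0,T;\K)$ and $y\in C_w([0,T];H)\cap L^2(0,T;V)$, which solves
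$\partial_ty+\nu Ay+\Pi(y\cdot\nabla y)=\Pi(f+h)$ in the sense of distributions, and such that
\begin{equation}\label{energy}
|y(t)|^2+2\nu\int_s^t\|y\|^2\le|y(s)|^2+2\int_s^t(f+h,y)\qquad\text{for all }t\in[s,T]
\end{equation}
holds for $s=0$ and for almost every $s\in(0,T)$. Any $s$ for which \eqref{energy} holds is a \emph{restart time}.
\end{definition}

For all $y_0\in H$ and $h\in L^2(0,T;\K)$ such a solution $y$ exists \cite{Te}. At a restart time $s$ we have
\begin{equation}\label{energy2}
|y(t)|^2+\nu\int_s^t\|y\|^2\le|y(s)|^2+C\int_s^t\big(1+\|h\|_\K^2\big).
\end{equation}
We use three elementary facts without further mention.
\begin{itemize}
\item The restriction of a process to $[s,t]$, shifted in time, is a process whenever $s$ is a restart time.
\item The concatenation of two processes with matching end states is a process, and the junction is a restart time.
\item If $y$ is strong on a closed interval of positive length, every point of that interval is a restart time. Indeed, take a restart time in its interior and add or subtract the energy equality.
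\end{itemize}

\subsection{Regular arcs}
The following three lemmas contain all the information on \eqref{NS} needed for Theorem~\ref{main}, apart from the facts above. They are proved in Appendix~\ref{app}. The first is a quantitative form of Leray's intervals of regularity.

\begin{lemma}\label{arcs}
For every $M\ge1$ there are $\tau=\tau_M\in(0,\frac1{16}]$ and $R_M>0$ with the following property. If a process satisfies $J(t,t+1)\le M$, then $|y(t+1)|\le R_M$, and there is $b\in[t+\frac12,t+\frac34]$ such that, on $I=[b,b+\tau]$,
\begin{equation}\label{arc}
\|y\|_{Y(I)}+\|y\|_{L^\infty(I\times\Omega)}+|Ay(b)|+\|h\|_{L^2(I;\K)}\le R_M .
\end{equation}
\end{lemma}

We call a process on an interval of length $\tau_M$ that satisfies \eqref{arc} an \emph{$M$-arc}. It begins at a point of
\[
P_M:=\{z\in D(A):|Az|\le R_M\},
\]
which is compact in $V$. In the next two lemmas $(\by,\bh)$ is an $M$-arc on $[0,\tau]$ with cost $\bar J$, and the constants $r_M\in(0,\tau/2]$ and $C_M$ depend only on $M$.

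\begin{lemma}[Joining an arc]\label{join}
Let $t_0\in[0,2\tau/3]$ and $z\in V$ with $\|z-\by(t_0)\|\le r_M$. There is a strong process $(y,h)$ on $[t_0,\tau]$ from $z$ to $\by(\tau)$ such that
\[
\|y-\by\|_Y+\|h-\bh\|_{L^2(t_0,\tau;\K)}+|J(t_0,\tau)-\bar J(t_0,\tau)|\le C_M\|z-\by(t_0)\| .
\]
\end{lemma}

\begin{lemma}[Changing the duration of an arc]\label{duration}
There is a number $c$, depending on the arc, such that for every $|\sigma|\le r_M$ some strong process on $[0,\tau+\sigma]$ goes from $\by(0)$ to $\by(\tau)$ at cost at most $\bar J(0,\tau)+c\,\sigma+C_M\sigma^2$.
\end{lemma}

It is essential that the same $c$ serves for both signs of $\sigma$.

For $\eta\in(0,r_M]$, an \emph{$(M,\eta)$-partition} is a finite partition of $P_M$ into sets of diameter at most $\eta$ in $V$, called \emph{cells}. By Lemma~\ref{join}, if a process begins with an $M$-arc at a point of a cell $D$, then it can be started from any other point of $D$. The change is confined to $[0,\tau]$ and costs at most $C_M\eta$.

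\section{Application to receding horizon control}\label{sec4}

In receding horizon control one solves \eqref{value} with a fixed horizon $T$, follows the solution for a short time, and starts again from the new state. Bewley--Moin--Temam \cite{BMT} used this scheme in simulations of turbulent channel flow. Gr\"une \cite{Gr} proved that such schemes are nearly optimal when the best regime is a steady state and a turnpike property holds. In discrete time they can fail for arbitrarily large horizons when the best regime is periodic \cite{MG,SHMA}. For \eqref{NS} this failure does not occur, whatever the best regime is.

Fix $\delta\in(0,\frac12)$ and put $x_0=y_0$, $t_0=0$. Given $x_k$, choose a process $y^k$ on $[0,T]$ from $x_k$ whose total cost is at most $U(T,x_k)+T^{-1/2}$. Choose a restart time $\delta_k\in[\delta,\frac12]$ of $y^k$, and set $x_{k+1}=y^k(\delta_k)$ and $t_{k+1}=t_k+\delta_k$. The \emph{closed loop} is the concatenation of the processes $y^k|_{[0,\delta_k]}$. One may take $g=0$.

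\begin{theorem}\label{mpc}
Assume (A1)--(A2). There are $T_*,C>0$, depending on $y_0$ and $\delta$, such that for $T\ge T_*$ every closed loop satisfies
\[
\lambda(y_0)\,t-C\le J(0,t)\le\big(\lambda(y_0)+CT^{-1/2}\big)\,t+C\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{lower}. Let $\mu=\lambda(y_0)$ and $w_k=w(T,x_k)$, so that $w_k\ge-C_1$. Set
\[
K_0:=\max\Big\{0,\,C_2,\,\sup_{s\ge1}w(s,y_0)\Big\},\qquad K:=K_0+C_1+1 .
\]
The supremum is finite by \eqref{bounded} below.

Suppose that $w_k\le K$. The part of $y^k$ after time $\delta_k$ has $E\le w_k+T^{-1/2}-S(t_k,t_{k+1})\le K+1+C_1$. Proposition~\ref{stretch} restores its length to $T$ and gives
\begin{equation}\label{mpcstep}
w_{k+1}+S(t_k,t_{k+1})\le w_k+CT^{-1/2}.
\end{equation}

We claim that $w_k\le K$ for all $k$. With $\e,T_0$ from Proposition~\ref{entrance}, fix $n$ such that $(n-1)\delta\ge\max\{T_0,(K+C_1)/\e\}$, and take $T$ so large that $nCT^{-1/2}\le1$. Assume $w_k\le K_0$, which is true for $k=0$. By induction, \eqref{mpcstep} and \eqref{windows} give
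\[
w_j+S(t_k,t_j)\le K_0+1,\qquad w_j\le K,\qquad S(t_k,t_j)\le K,\qquad\text{for }k\le j\le k+n .
\]
Hence $S(t_{k+1},t_{k+n})\le K+C_1$, and Proposition~\ref{entrance} applies to the closed loop on $[t_{k+1},t_{k+n}]$. The interval $[t,t+\frac12]$ that it provides contains some $t_j$. So $w_j\le C_2\le K_0$ for some $k<j\le k+n$, and the argument can be repeated from $j$. This proves the claim.

Summing \eqref{mpcstep} gives $S(0,t_k)\le K+CkT^{-1/2}$. We conclude because $k\le t_k/\delta$ and $J(0,\cdot)$ is nondecreasing.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{The ergodic constant}
By (A2), $\ell(z)\le C(1+\|z\|^2)$. So \eqref{energy2} gives a constant $\bl$ such that every process with $h=0$ satisfies
\begin{equation}\label{free}
J(0,T)\le\bl T+C(1+|y(0)|^2).
\end{equation}
In this subsection $M_0:=\bl+1$ and $\tau=\tau_{M_0}$. We fix an $(M_0,r_{M_0})$-partition and let $N$ be its number of cells. The constants $C$ depend neither on $y_0$ nor on $\mu$. Bounded deviations from the minimal mean cost go back to Leizarowitz \cite{Le}, and the removal of loops used below is the standard argument on finite graphs.

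\begin{proof}[Proof of Proposition~\ref{lower}]
Let $y_0=y(0)$ and $\mu:=\min\{\lambda(y_0),M_0\}$, and define $S$ with this $\mu$. Divide $[s,t]$ into unit intervals and a remainder of length less than $1$. Call a unit interval \emph{cheap} if its cost is at most $M_0$. In each cheap interval mark the initial time of an $M_0$-arc given by Lemma~\ref{arcs}. Let $b_1<\dots<b_n$ be the marked times, so that $b_i+\tau\le b_{i+1}$.

Unit intervals that are not cheap contribute nonnegatively to $S$. If $[s',t']\subset[s,t]$ has endpoints in $\{s,t,b_1,\dots,b_n\}$ and no marked time in its interior, it consists of such unit intervals and a set of length at most $3$. Therefore
\begin{equation}\label{gap}
S(s',t')\ge-3M_0 .
\end{equation}

Suppose next that $i<j$ and that $y(b_i)$ and $y(b_j)$ lie in the same cell. By Lemma~\ref{join} we can go from $y(b_j)$ to $y(b_i+\tau)$ in time $\tau$, and then follow $y$ back to $y(b_j)$. This is a cycle of length $b_j-b_i$ and cost at most $J(b_i,b_j)+C$. It is reachable from $y_0$, so \eqref{lambda} gives
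\begin{equation}\label{loop}
S(b_i,b_j)\ge-C .
\end{equation}

If $n\ge1$, put $i_1=1$. Let $j_k$ be the last index for which $y(b_{j_k})$ lies in the cell of $y(b_{i_k})$, and put $i_{k+1}=j_k+1$, until $j_k=n$. The cells met at $i_1,i_2,\dots$ are distinct. Thus $[s,t]$ splits into at most $N$ intervals as in \eqref{loop}, possibly reduced to a point, and at most $N+1$ intervals as in \eqref{gap}. It follows that $S(s,t)\ge-C_1$. For $n=0$ this is \eqref{gap}.

Applying this bound to a process with $h=0$ and letting $T\to+\infty$ in \eqref{free} gives $\mu\le\bl<M_0$. Hence $\lambda(y_0)=\mu\le\bl$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{entrance}]
Call a cell $D$ \emph{critical} for $\mu$ if, for every $n\in\mathbb N$, there is a process on $[0,n]$ that begins with an $M_0$-arc at a point of $D$ and satisfies $S(0,s)\le M_0$ for all $s\le n$. In that case Lemma~\ref{join} shows that
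\begin{equation}\label{critical}
\text{from each }z\in D\text{ there are processes of any length }s\text{ with }S(0,s)\le C .
\end{equation}
There are finitely many cells, so there is $n_0\ge1$ such that the existence of such a process on $[0,n_0]$ already makes a cell critical. Set $\e:=1/(2n_0+2)$ and $T_0:=M_0(n_0+1)/\e$.

As in the rising sun lemma, let $t$ maximize $s\mapsto S(0,s)-2\e s$ on $[0,T]$. The maximum is nonnegative, the value at $T$ is at most $-\e T$, and the function decreases at rate at most $M_0$. Hence $T-t\ge\e T/M_0\ge n_0+1$, and
\[
S(t,t+s)\le2\e s\le1\qquad\text{for }0\le s\le n_0+1 .
\]
In particular $J(t,t+1)\le M_0$, so an $M_0$-arc begins at some $b\in[t+\frac12,t+\frac34]$. For $s\le n_0$ we have $S(b,b+s)\le1-S(t,b)\le M_0$. Thus $y(b)$ lies in a critical cell.

Let $t'\in[t,t+\frac12]$ be a restart time. Following $y$ from $t'$ to $b$ costs at most $M_0$. By \eqref{critical}, there are then processes from $y(t')$ of any length $s$ with $S(0,s)\le C$. They start in $H_\mu$. For $s\ge1$, \eqref{windows} and Lemma~\ref{arcs} bound their final states in $H$, so their terminal costs are bounded as well. This gives $w(s,y(t'))\le C_2$.
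\end{proof}

Now let $y_0\in H$ and $\mu=\lambda(y_0)$. Going from $y_0$ to a cycle of mean cost less than $\mu+\e/2$, and repeating that cycle, produces a process to which Proposition~\ref{entrance} applies. Hence $w(T,y_0)\le S(0,t')+C_2$ for $T\ge t'+1$. Smaller horizons are handled with $h=0$, and so
\begin{equation}\label{bounded}
-C_1\le\inf_{T\ge1}w(T,y_0)\le\sup_{T\ge1}w(T,y_0)<+\infty .
\end{equation}

The proof also showed that $y_0$ reaches a point of a cell $D$ that is critical for $\mu$. At that point $\lambda\ge\mu$. On the other hand, \eqref{critical} and Proposition~\ref{lower} give $\lambda\le\mu$ on $D$. Therefore $\lambda(y_0)=\max_D\lambda$, and \emph{$\lambda$ takes at most $N$ values}.

\subsection{Change of horizon}

\begin{proof}[Proof of Proposition~\ref{stretch}]
Let $M=K+2C_1+\bl+1$, $T\ge4$ and $n=\lfloor T\rfloor-1\ge T/2$. By \eqref{windows} and Lemma~\ref{arcs}, each of the intervals $[j,j+1]$, $1\le j\le n$, contains an $M$-arc. Let $c_j$ be its number from Lemma~\ref{duration}.

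For $T$ large and $|\sigma|\le\sqrt T$ we have $|\sigma|/n\le r_M$. Replace each of the $n$ arcs by a process with the same end states whose duration is longer by $\sigma/n$. Keep the rest of $y$. The result is a process $y^\sigma$ on $[0,T+\sigma]$ with the same final state as $y$, and
\begin{equation}\label{semiconcave}
E(y^\sigma)\le E(y)+\kappa\sigma+2C_M\frac{\sigma^2}{T},\qquad\kappa:=\frac1n\sum_{j=1}^nc_j-\mu .
\end{equation}
Since $y^\sigma$ starts in $H_\mu$, we have $E(y^\sigma)\ge-C_1$. Taking $\sigma=\pm\sqrt T$ in \eqref{semiconcave} yields
\[
|\kappa|\sqrt T\le K+C_1+2C_M .
\]
Inserting this bound in \eqref{semiconcave}, and using $\sigma^2/T\le|\sigma|/\sqrt T$, finishes the proof.
\end{proof}

\subsection{Convergence}
Fix $\mu\in[0,\bl]$. For a set $\Ss$ of processes on $[0,1]$ that start in $H_\mu$, and for $T\ge1$, define
\[
a(T,\Ss):=\inf\big\{E(y):\ y\text{ is a process on }[0,T],\ y|_{[0,1]}\in\Ss\big\}\in[-C_1,+\infty].
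\]

Given $K\ge0$, let $M=K+2C_1+\bl+1$. Let $\eta\in(0,r_M]$ and take an $(M,\eta)$-partition. For a cell $D$, let $\Ss_D$ be the set of processes on $[0,1]$ that begin with an $M$-arc at a point of $D\cap H_\mu$. In this subsection the constants $C$ depend on $K$, but not on $\eta$.

\begin{lemma}\label{tails}
Let $y$ be a process on $[0,T]$ that starts in $H_\mu$ and has $E(y)\le K$. Suppose that an $M$-arc of $y$ begins at time $b$ in the cell $D$.
\begin{enumerate}
\item[(a)] If $T$ is large in terms of $K$ and of an upper bound for $b$, then
\[
a(T,\Ss_D)\le E(y)-S(0,b)+Cb/\sqrt T .
\]
\item[(b)] If $T'$ is large in terms of $K$, if $a(T',\Ss_D)\le K+C_1+2$ and if $|\sigma|\le1$, then there is a process $\hat y$ on $[0,b+T'+\sigma]$ that coincides with $y$ on $[0,b]$ and satisfies
\[
E(\hat y)\le S(0,b)+a(T',\Ss_D)+C\eta+C/\sqrt{T'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The restriction of $y$ to $[b,T]$ starts in $H_\mu$ and has $E=E(y)-S(0,b)\le K+C_1$. Lengthen it by $b$ with Proposition~\ref{stretch}. Its first unit of time is unchanged and belongs to $\Ss_D$.

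(b) Take a process that realizes $a(T',\Ss_D)$ up to $\eta$, and change its length by $\sigma$ with Proposition~\ref{stretch}. It still begins with an $M$-arc in $D$. By Lemma~\ref{join} it can be started from $y(b)$ at extra cost at most $C_M\eta$. Append it to $y|_{[0,b]}$.
\end{proof}

\begin{proposition}\label{conv}
For every $\Ss$ as above, $a(T,\Ss)$ has a limit in $[-C_1,+\infty]$ as $T\to+\infty$.
\end{proposition}

\begin{proof}
We may assume that $a_*:=\liminf_{T\to+\infty}a(T,\Ss)$ is finite. Put $K=|a_*|+1$. Choose $T_m\to+\infty$ and processes $y_m$ on $[0,T_m]$ with
\[
y_m|_{[0,1]}\in\Ss,\qquad E(y_m)\le K,\qquad E(y_m)\to a_* .
\]
Write $S_m$ for the function $S$ of $y_m$. Fix $\eta$ and a partition as above. After passing to a subsequence, $a(T_m,\Ss_D)\to a_D\in[-C_1,+\infty]$ for every cell $D$. Fix $n$ so large that Lemma~\ref{tails}(b) applies with $T'=T_n$, and that
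\begin{equation}\label{choice}
a(T_n,\Ss_D)\le a_D+\eta\quad\text{for all cells }D .
\end{equation}

Let $s\ge2$ be arbitrary. For $m$ large, \eqref{windows} and Lemma~\ref{arcs} give an $M$-arc of $y_m$ that begins at a time $b_m\in[s-1,s]$. We have $-C_1\le S_m(0,b_m)\le K+C_1$. Along a further subsequence, the points $y_m(b_m)$ lie in a single cell $D$ and $S_m(0,b_m)$ tends to a number $\Sigma$. Letting $m\to+\infty$ in Lemma~\ref{tails}(a) gives
\[
a_D\le a_*-\Sigma\le K+C_1 .
\]
By \eqref{choice}, we can apply Lemma~\ref{tails}(b) to $y_m$ with $T'=T_n$ and $\sigma=s-b_m$. The resulting process has length $T_n+s$. It agrees with $y_m$ on $[0,1]$, because $b_m\ge1$. Hence
\[
a(T_n+s,\Ss)\le S_m(0,b_m)+a_*-\Sigma+C\eta+C/\sqrt{T_n}.
\]
Letting $m\to+\infty$, we obtain
\[
a(T_n+s,\Ss)\le a_*+C\eta+C/\sqrt{T_n}\qquad\text{for all }s\ge2,
\]
where $n$ does not depend on $s$. Since $n$ can be taken arbitrarily large and $\eta$ arbitrarily small, $\limsup_{T\to+\infty}a(T,\Ss)\le a_*$.
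\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have already shown that $\lambda$ is finite and takes finitely many values. Fix $y_0$ and let $\mu=\lambda(y_0)$.

\emph{Proof of (i).} If $\Ss$ is the set of all processes on $[0,1]$ from $y_0$, then $a(T,\Ss)=w(T,y_0)$. The limit exists by Proposition~\ref{conv} and is finite by \eqref{bounded}.

\emph{Proof of (ii).} By \eqref{bounded}, Proposition~\ref{stretch} applies with a fixed $K$ to all nearly optimal processes. So $w(T+\sigma,y_0)\le w(T,y_0)+C|\sigma|/\sqrt T$ for large $T$ and $|\sigma|\le1$. Exchanging $T$ and $T+\sigma$ gives the reverse inequality, with a larger constant.

\emph{Proof of (iii).} Concatenation gives $w(b+T,y_0)\le S(0,b)+w(T,y(b))$. If $\lambda(y(b))=\mu$, letting $T\to+\infty$ shows that $W(y_0)\le S(0,b)+W(y(b))$.

Conversely, take processes $y_n$ on $[0,n]$ from $y_0$ with $E(y_n)\to W(y_0)$. For a fixed $M$ and all large $n$, an $M$-arc of $y_n$ begins at a time $b_n\in[t,t+1]$. Along a subsequence, $z_n:=y_n(b_n)$ converges in $V$ and $S_n(0,b_n)\to\Sigma$. For large $k$ and $n$, Lemma~\ref{join} lets us start the tail of $y_n$ from $z_k$, so that
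\[
w(n-b_n,z_k)\le E(y_n)-S_n(0,b_n)+C_M\|z_k-z_n\| .
\]
The right-hand side is bounded as $n\to+\infty$. Proposition~\ref{lower} then gives $\lambda(z_k)\le\mu$, and so $\lambda(z_k)=\mu$. Letting $n\to+\infty$ and then $k\to+\infty$, we find
\[
\limsup_{k\to+\infty}\big(S_k(0,b_k)+W(z_k)\big)\le W(y_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
\emph{Step 1.} ($\lambda$ is constant) Consider any cycle. When repeated, it contains an $M$-arc $(\by,\bh)$ for some $M$, which we shift to $[0,\tau]$. Let $y_0\in H$ and $\e>0$. By (C), $y_0$ reaches a state $z$ with $|z-\by(0)|\le\e$. Let $y$ be a Leray--Hopf solution from $z$ with control $\bh$. The relative energy inequality behind weak--strong uniqueness \cite[Chapter III]{Te} gives
\[
\nu\int_0^\tau\|y-\by\|^2\le\e^2\exp\Big(C\int_0^\tau\|\by\|^4\Big).
\]
For small $\e$ there is therefore $t_0\le\tau/2$ with $\|y(t_0)-\by(t_0)\|\le r_M$. By Lemma~\ref{join}, $y_0$ reaches $\by(\tau)$, and hence the initial point of the cycle. So the infimum in \eqref{lambda} does not depend on $y_0$. Let $\mu$ be its value.

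\emph{Step 2.} (A uniform bound) Let $|z|\le\rho$. By \eqref{free}, a process from $z$ with $h=0$ contains an $M'$-arc in $[0,1]$, where $M'$ depends only on $\rho$. Take an $(M',r_{M'})$-partition. For each cell $D$ in which some $M'$-arc begins, fix one such arc and call its final state $z_D$. By Lemma~\ref{join}, $z$ reaches one of the finitely many states $z_D$ in time at most $1$, at a cost bounded in terms of $\rho$. Applying \eqref{bounded} to these states, we find $K\ge1$ such that
\[
w(T,z)\le K-1\qquad\text{for all }T\ge2\text{ and }|z|\le\rho .
\]

\emph{Step 3.} (Uniform convergence) With this $K$, fix $\eta$ and a partition as in Lemma~\ref{tails}. By Proposition~\ref{conv} there is $T_\eta$ such that, for all $T,T'\ge T_\eta$ and all cells $D$,
\[
a(T,\Ss_D)\le K+C_1+1\quad\Longrightarrow\quad a(T',\Ss_D)\le a(T,\Ss_D)+\eta .
\]
Let $|z|\le\rho$, and let $y$ be a process on $[0,T]$ from $z$ with $E(y)\le w(T,z)+\eta$. An $M$-arc of $y$ begins at a time $b\le1$ in some cell $D$. For large $T$, Lemma~\ref{tails}(a) gives
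\[
a(T,\Ss_D)\le w(T,z)+\eta-S(0,b)+C/\sqrt T\le K+C_1+1 .
\]
Lemma~\ref{tails}(b) with $\sigma=-b$ then yields
\[
w(T',z)\le w(T,z)+C\eta+C/\sqrt T+C/\sqrt{T'}
\]
for all $T,T'$ beyond a threshold that does not depend on $z$. Thus $w(T,\cdot)$ is uniformly Cauchy on the ball.
\end{proof}

\appendix

\section{Technical results}\label{app}

In this appendix the constants depend on $M$.

\subsection{Existence of regular arcs}

\begin{proof}[Proof of Lemma~\ref{arcs}]
By (A2), $\int_t^{t+1}(|y|^2+\|h\|_\K^2)\le C$. So there is a restart time $s_0\in(t,t+\frac14)$ with $|y(s_0)|\le C$. By \eqref{energy2},
\[
\sup_{[t+1/4,\,t+1]}|y|^2+\int_{t+1/4}^{t+1}\|y\|^2\le C .
\]
Hence there is a restart time $s_1\in(t+\frac12,t+\frac58)$ with $\|y(s_1)\|\le C$.

Strong solutions satisfy
\[
\frac d{ds}\|y\|^2+\nu|Ay|^2\le C|f+h|^2+C\|y\|^6 .
\]
Therefore the strong solution with datum $y(s_1)$ exists on $[s_1,s_1+2\tau]$ and is bounded in $Y$, where $\tau\in(0,\frac1{16}]$ and the bound depend only on $M$. It coincides with $y$ by weak--strong uniqueness \cite[Chapter III]{Te}. Choose $b\in(s_1,s_1+\tau)$ with $|Ay(b)|\le C$.

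It remains to bound $y$ in $L^\infty$ on $[b,b+\tau]$. For $2\le m<\infty$, the projection $\Pi$ is bounded on $L^m$, and the Stokes operator generates an analytic semigroup on the solenoidal fields of $L^m$, with domain contained in $W^{2,m}$ \cite{Gi}. With the Gagliardo--Nirenberg inequality, this gives
\[
\|e^{-\nu sA}\Pi F\|_{L^\infty}\le Cs^{-d/(2m)}\|F\|_{L^m},\qquad0<s\le1 .
\]
We use Duhamel's formula from time $b$. The initial term is bounded in $D(A)\subset L^\infty$. For $f$ we take $m=2$. For $h$ we take $m=p$; the kernel is then square integrable, because $p>d$. Finally, $|y\cdot\nabla y|\le C\|y\|_{L^\infty}$. Hence
\[
\|y(s)\|_{L^\infty}\le C+C\int_b^s(s-s')^{-3/4}\|y(s')\|_{L^\infty}\,ds' .
\]
The function $\|y(\cdot)\|_{L^\infty}$ is integrable, since $y\in L^2(D(A))$. The singular Gronwall lemma \cite[Lemma 7.1.1]{He} bounds it by a constant.
\end{proof}

\subsection{The linearized system}
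Let $\by$ be an $M$-arc on $[0,\tau]$, and let $I=[t_0,t_0+\theta]\subset[0,\tau]$. Write
\[
Lz:=\partial_tz-\nu\Delta z+\by\cdot\nabla z+z\cdot\nabla\by,\qquad\Ll z:=\Pi Lz .
\]
The Cauchy problem for $\Ll$ is well posed in $Y(I)$. Testing with $Az$ and using Agmon's inequality gives, with constants independent of $I$,
\begin{equation}\label{lin}
\|z\|_Y\le C\big(\|z(t_0)\|+\|\Ll z\|_{L^2(I;H)}\big),\qquad
\|z\cdot\nabla\tilde z\|_{L^2(I\times\Omega)}\le C\|z\|_Y\|\tilde z\|_Y .
\end{equation}

Fix balls $B_0\Subset B_1\Subset B$. We need the following consequence of \cite[Theorem 1]{FGIP}.

\begin{theorem}[Fern\'andez-Cara--Guerrero--Imanuvilov--Puel]\label{obs}
Let $0<\theta\le1$, and let $\by$ be solenoidal with $\|\by\|_{L^\infty((0,\theta)\times\Omega)}+\|\partial_t\by\|_{L^2((0,\theta)\times\Omega)}\le R$. Every solution of
\[
-\partial_t\varphi-\nu\Delta\varphi-(\nabla\varphi+\nabla\varphi^{\top})\by+\nabla\pi=0,\qquad\Div\varphi=0,\qquad\varphi|_{\partial\Omega}=0,
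\]
with $\varphi(\theta)\in H$, satisfies
\[
|\varphi(0)|^2\le e^{C/\theta^4}\int_0^\theta\!\!\int_{B_0}|\varphi|^2,
\]
where $C$ depends only on $\Omega,B_0,\nu,R$.
\end{theorem}

We indicate how the dependence on $\theta$ is read off. Rescale to $\nu=1$, and fix the second Carleman parameter of \cite{FGIP}, large in terms of $R$. Put $\gamma(t)=s\,t^{-4}(\theta-t)^{-4}$. For $s\ge s_0(\theta^4+\theta^8)$, the Carleman inequality with zero source implies
\[
\int_0^\theta\!\!\int_\Omega\gamma^3e^{-C\gamma}|\varphi|^2\le C\int_0^\theta\!\!\int_{B_0}\gamma^{16}e^{-\gamma/C}|\varphi|^2 .
\]
Take $s=2s_0\theta^4$. The weight on the right is bounded, and the weight on the left is at least $e^{-C/\theta^4}$ on $(\theta/4,3\theta/4)$. The energy estimate for $\varphi$ then gives the statement. Any other power of $\theta$ in the exponent would serve equally well below.

By duality, Theorem~\ref{obs} provides null controls in $L^2$. We need them in $\K$. We improve their regularity by a cut-off argument, as was done for heat equations in \cite{BGP}, with a correction of the divergence.

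\begin{lemma}\label{null}
For every $z_0\in V$ there are $z\in Y(I)$ and $k\in L^2(I;H_0^1(B)^d)$ such that
\[
\Ll z=\Pi k,\qquad z(t_0)=z_0,\qquad z(t_0+\theta)=0,\qquad\|z\|_Y+\|k\|_{L^2(I;\K)}\le e^{C/\theta^4}\|z_0\| .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{obs} there is $v\in L^2(I\times B_0)^d$, of norm at most $e^{C/\theta^4}|z_0|$, such that the solenoidal solution of $Lz^1+\nabla q^1=v$ with $z^1(t_0)=z_0$ vanishes at time $t_0+\theta$. Let $(z^0,q^0)$ be the solution with the same initial datum and no control. The pressures are taken with zero mean. By \eqref{lin} and the equations,
\[
\|z^i\|_Y+\|q^i\|_{L^2(I;H^1)}\le e^{C/\theta^4}\|z_0\|,\qquad i=0,1 .
\]

Put $\zeta(t)=1-(t-t_0)/\theta$, $u=z^1-\zeta z^0$ and $q=q^1-\zeta q^0$. Then $u$ vanishes at both ends of $I$, and $Lu+\nabla q=v-\zeta'z^0$. Choose $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_0$. The function $\nabla\chi\cdot u=\Div(\chi u)$ has zero mean on $B_1$.

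Let $\mathcal B$ be the Bogovskii operator of $B_1$. It is a right inverse of the divergence, and it is bounded from the functions of zero mean in $H_0^j(B_1)$ to $H_0^{j+1}(B_1)^d$ for $j=0,1,2$ \cite[Section III.3]{Ga}. Define
\[
\beta:=\mathcal B(\nabla\chi\cdot u),\qquad z:=\zeta z^0+(1-\chi)u+\beta ,
\]
with $\beta$ extended by zero. Then $z\in Y(I)$ has the required values at both ends of $I$, and
\[
\|\beta\|_{L^2(I;H^3)}+\|\beta\|_{L^\infty(I;H^2)}+\|\partial_t\beta\|_{L^2(I;H^1)}\le C\|u\|_Y .
\]
Since $(1-\chi)v=0$, a direct computation gives $Lz+\nabla\big(\zeta q^0+(1-\chi)q\big)=k$, where
\[
k:=\chi\zeta'z^0+2\nu\nabla\chi\cdot\nabla u+\nu(\Delta\chi)u-(\by\cdot\nabla\chi)u-q\nabla\chi+L\beta .
\]

This field is supported in $\overline{B_1}$. Multiplication maps $H^1\times H^2$ to $H^1$. Each of the three products that contain $\by$ pairs a factor in $L^\infty(H^1)$ with one in $L^2(H^2)$, or a factor in $L^2(H^1)$ with one in $L^\infty(H^2)$. The other terms are directly in $L^2(H^1)$. Hence
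\[
\|k\|_{L^2(I;H_0^1(B))}\le C\big(\theta^{-1}\|z^0\|_Y+\|u\|_Y+\|q\|_{L^2(I;H^1)}\big),
\]
and (A1) concludes the proof.
\end{proof}

\subsection{The nonlinear lemmas}
The first proof is an iteration on shrinking intervals, in the manner of \cite{LR,LTT}.

\begin{proof}[Proof of Lemma~\ref{join}]
We look for $y=\by+u$ and $h=\bh+k$, where
\[
\Ll u=\Pi k-\Pi(u\cdot\nabla u),\qquad u(t_0)=z-\by(t_0),\qquad u(\tau)=0 .
\]
Split $[t_0,\tau)$ into consecutive intervals $[t_n,t_{n+1})$, $n\ge0$, of lengths $\theta_n=\theta_0(2/3)^{n/4}$. Since $\tau-t_0\ge\tau/3$, the constant of Lemma~\ref{null} on the $n$th interval is at most $A_n:=\exp(C(3/2)^n)$.

Suppose that $u$ has been constructed up to time $t_n$, and put $x_n:=A_n\|u(t_n)\|$. Let $(\tilde u,k)$ be given by Lemma~\ref{null} on $[t_n,t_{n+1}]$ with initial datum $u(t_n)$. By \eqref{lin} and the contraction principle, there is $c_0>0$ such that, if $x_n\le c_0$, the problem
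\[
\Ll\psi=-\Pi\big((\tilde u+\psi)\cdot\nabla(\tilde u+\psi)\big),\qquad\psi(t_n)=0,
\]
has a solution with $\|\psi\|_Y\le Cx_n^2\le x_n$. Set $u=\tilde u+\psi$ on this interval. Then $u(t_{n+1})=\psi(t_{n+1})$, and so
\[
x_{n+1}\le\exp\big(C'(3/2)^n\big)\,x_n^2 .
\]
Taking logarithms, dividing by $2^{n+1}$ and summing gives $x_n\le(e^{2C'}x_0)^{2^n}$.

Choose $r_M$ so that $e^{2C'}A_0r_M\le\min\{c_0,\frac12\}$. Then the construction continues for all $n$, and $\sum_nx_n\le C\|u(t_0)\|$. It follows that $u\in Y([t_0,\tau])$, that $u(\tau)=0$, and that $\|u\|_Y+\|k\|_{L^2(\K)}\le C\|u(t_0)\|$. The estimate of the cost follows from (A2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{duration}]
We change the speed of time on the first third of the arc. On the second third we remove the error of first order, and on the last third the remaining error.

Write $F(z)=-\nu Az-\Pi(z\cdot\nabla z)+\Pi f$. Let $\mathbf 1_*$ be the indicator function of $(0,\tau/3)$, and put $\e=3\sigma/\tau$. We construct $(y,h)$ on $[0,\tau]$ with
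\begin{equation}\label{rescaled}
\partial_sy=(1+\e\mathbf 1_*)\big(F(y)+\Pi h\big),\qquad y(0)=\by(0),\qquad y(\tau)=\by(\tau).
\end{equation}
In the time variable $t=\int_0^s(1+\e\mathbf 1_*)$, this is a strong process of duration $\tau+\sigma$. Its cost is
\begin{equation}\label{rescaledcost}
\int_0^\tau(1+\e\mathbf 1_*)\Big(\ell(y)+\frac12\|h\|_\K^2\Big)ds .
\end{equation}

On $[0,\tau/3]$, solve $\Ll\xi=\partial_s\by$ with $\xi(0)=0$, and set $k=0$. On $[\tau/3,2\tau/3]$, use Lemma~\ref{null} to steer $\xi$ to zero with a control $k$. Extend $\xi$ and $k$ by zero to $[0,\tau]$. They do not depend on $\e$, and
\[
\Ll\xi=\mathbf 1_*\partial_s\by+\Pi k,\qquad\|\xi\|_Y+\|k\|_{L^2(\K)}\le C .
\]

On $[0,2\tau/3]$ take $h=\bh+\e k$ and $y=\by+u$, with $u=\e\xi+\psi$. Since $\mathbf 1_*k=0$, the equation in \eqref{rescaled} becomes
\[
\Ll\psi=-\Pi(u\cdot\nabla u)+\e\mathbf 1_*\big(F(\by+u)-F(\by)\big),\qquad\psi(0)=0 .
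\]
The map $F$ is Lipschitz from bounded subsets of $Y$ to $L^2(H)$. By \eqref{lin} and the contraction principle, for small $|\e|$ there is a solution with $\|\psi\|_Y\le C\e^2$.

At time $2\tau/3$ the distance from $y$ to $\by$ in $V$ is therefore at most $C\e^2$. We use Lemma~\ref{join} on $[2\tau/3,\tau]$ to reach $\by(\tau)$. Altogether,
\[
\|y-\by-\e\xi\|_{Y([0,\tau])}+\|h-\bh-\e k\|_{L^2(0,\tau;\K)}\le C\e^2 .
\]
Since $\ell'$ is Lipschitz, \eqref{rescaledcost} equals
\[
\bar J(0,\tau)+\e\Big(\bar J(0,\tau/3)+\int_0^\tau\big(\langle\ell'(\by),\xi\rangle+(\bh,k)_\K\big)ds\Big)+O(\e^2),
\]
with a remainder that is uniform over all $M$-arcs. This proves the lemma, after decreasing $r_M$ and increasing $C_M$ if necessary.
\end{proof}

\end{document}
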